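# K-area homology by one cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Listing showed that homology classes of finite K-area define a subfunctor of singular homology that satisfies the Eilenberg–Steenrod axioms except exactness, with excision restricted to pairs of compact manifolds. We deduce his theorem from one short lemma, which cuts a representing manifold along a regular level set. The same lemma gives excision for all pairs of spaces, which his paper leaves open.

## 1. The theorem

Gromov [G] introduced the K-area of a Riemannian manifold. Listing [L1] extended it to classes in $H_k(M,A)$, where $(M,A)$ is a *manifold pair*. This means that $M$ is a compact smooth manifold and $A$ is a compact submanifold that is a strong deformation retract of an open neighbourhood. Both may have boundary, be disconnected, or be empty. We recall the definition of K-area in §2, and call a class of finite K-area *small*.

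Throughout, $H$ is singular homology with coefficients in a fixed abelian group. For any pair of spaces, following [L1, Definition 20], put

$$\mathscr H_k(X,Y)=\{f_*\eta \mid (M,A)\text{ a manifold pair},\ f\colon (M,A)\to(X,Y)\text{ continuous},\ \eta\in H_k(M,A)\text{ small}\},$$

$$\mathscr H^\partial_k(X,Y)=\{\theta\in\mathscr H_k(X,Y)\mid \partial\theta\in\mathscr H_{k-1}(Y)\}.$$

**Theorem.**

**(a)** *$\mathscr H^\partial\subset\mathscr H\subset H$ are functors from pairs of spaces to graded abelian groups. They satisfy the homotopy, dimension and additivity axioms.*

**(b)** *For every pair $(X,Y)$ and every $U$ with $\overline U\subset\operatorname{int}Y$, the inclusion $i$ induces isomorphisms*
$$i_*\colon\mathscr H_k(X\setminus U,Y\setminus U)\longrightarrow\mathscr H_k(X,Y).$$

**(c)** *The singular connecting map restricts to a natural connecting map for $\mathscr H^\partial$. With this map for $\mathscr H^\partial$, and the zero map for $\mathscr H$, the long sequence of a pair is a chain complex.*

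**(d)** *On a manifold pair, $\mathscr H_k$ consists exactly of the small classes. In particular, the small classes form a subgroup and are preserved by continuous maps.*

### Previous results

Listing's main theorem [L1, Theorem 21] consists of (a), (c), and (b) for manifold pairs, with integer coefficients. He states (d) just before it. He also writes there that he does not know whether $i_*$ is surjective in general, and he leaves even the case of CW pairs open.

His thesis [L2, Chapter 1] reproduces [L1] with some additions. In [L3, §3] he gives a short proof of the smoothing step, for pairs that admit a smooth neighbourhood deformation retraction. Hunger [Hu] extended infinite K-area to simplicial complexes and proved a deeper invariance theorem, using trivialization and extension results for almost flat bundles. The simplest earlier proof of the theorem that I know is Listing's. I know of no earlier proof of (b) for general pairs.

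### What is new

Listing first develops the theory on manifold pairs and then transfers it to spaces. His route uses:

- an inequality for the K-area of a sum (Proposition 2);
- a computation of K-area on disjoint unions;
- monotonicity under area-decreasing maps (Proposition 3);
- relative versions of Propositions 2 and 3, which are left to the reader;
- smoothing of maps between arbitrary manifold pairs;
- excision for manifold pairs (Proposition 18).

Each of the three propositions has an additional step for odd degrees.

We omit this intermediate theory and work directly with a representative $f_*\eta$. One lemma, valid in both parities, moves the representative off $U$. This is excision for all pairs, and additivity is then a formal consequence. Thus (a)–(c) need no smoothing of maps and no curvature estimate beyond independence of the metric. Smoothing and Listing's pull-back argument enter the theorem only in (d), and only for a source of the form $(P,\partial P)$.

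The two moves in the lemma are classical. Cutting along a regular level set is the usual proof of excision in bordism (compare [CF]). Extending a bundle by a trivial one is used in [G] and in [L1, Proposition 18]. The new step is to apply them to the representing manifold, so that nothing is required of the target.

## 2. The definition of K-area

Fix a degree $k$ and a manifold pair $(M,A)$ with a Riemannian metric. Let $T$ denote a point if $k$ is even, and an oriented circle of arbitrary length if $k$ is odd.

A *test* on $(M,A)$ consists of a choice of $T$ and a Hermitian bundle $E\to M\times T$ with unitary connection that has a parallel unitary frame near $A\times T$. Its *size* $\|E\|$ is the supremum of the operator norm of the curvature $R^E(v,w)$, over pairs $v,w$ that are orthonormal in the product metric.

The framed bundle has a classifying map $\rho\colon M\times T\to\coprod_r BU(r)$ that sends $A\times T$ to base points. For $\eta\in H_k(M,A)$ put
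$$E(\eta)=\rho_*(\eta\times[T])\in H_{k+\dim T}\Big(\coprod\nolimits_r BU(r),\ \rho(A\times T)\Big).$$
The choice of parallel frame is immaterial, since two choices differ by a locally constant map into the connected group $U(r)$.

Listing's K-area of $\eta$ is $\sup\{1/\|E\| : E(\eta)\ne0\}$, with $\sup\emptyset=0$. We have only merged his supremum over bundles with his supremum over circle lengths. Hence:

> $\eta$ is small if and only if there is $\varepsilon>0$ such that $E(\eta)=0$ for every test with $\|E\|<\varepsilon$.

This condition does not depend on the metric. Two metrics on $M$ satisfy $C^{-1}g\le g'\le Cg$ for some $C\geq1$, and the same inequalities hold on every $M\times T$.

**Degree zero.** A nonzero class in $H_0(M,A)$ is nonzero on some component disjoint from $A$. It is detected by the trivial flat bundle of rank 2 on that component and rank 1 elsewhere. So only $0$ is small, and $\mathscr H_0=0$.

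**Positive degree.** For $k>0$, the value $E(\eta)$ lies in $\bigoplus_r H_{k+\dim T}(BU(r))$. Its $r$-th coordinate does not change if we replace $E$ by the trivial flat bundle of rank $r$ on all components where its rank is not $r$. This does not increase the size, so *we may and do use only tests of constant rank*.

Finally, if $\varphi$ is a smooth map of manifold pairs and $k>0$, then $\varphi^*E:=(\varphi\times\mathrm{id}_T)^*E$ is a test. Naturality of classifying maps gives
$$(\varphi^*E)(\eta)=E(\varphi_*\eta).\tag{1}$$

## 3. The cut

**Lemma.** *Let $k>0$, $\theta\in\mathscr H_k(X,Y)$ and $\overline U\subset\operatorname{int}Y$. In every sufficiently large dimension there is a compact manifold $P$, with a small class $\zeta\in H_k(P,\partial P)$ and a continuous map*
$$h\colon(P,\partial P)\to(X\setminus U,Y\setminus U),$$
*such that $i_*h_*\zeta=\theta$.*

*Proof.* Write $\theta=f_*\eta$ with $f\colon(M,A)\to(X,Y)$ and $\eta$ small. We may assume that $f$ maps a neighbourhood of $A$ into $Y$. Indeed, let $r_t$ be a strong deformation retraction of an open neighbourhood $V$ onto $A$. Let $\chi\colon M\to[0,1]$ be continuous, supported in $V$, and equal to 1 near $A$. The map $u(x)=r_{\chi(x)}(x)$, extended by the identity outside $V$, is homotopic to the identity rel $A$. Replace $f$ by $f\circ u$.

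In any dimension $\ge\dim M$ there is a closed manifold $Q$ containing $M$ as a submanifold and a retract: double each component and multiply it by a torus. Let $F\colon Q\to X$ be the retraction followed by $f$. Then $F^{-1}(Y)$ is a neighbourhood of the compact set $A\cup F^{-1}(\overline U)$.

Choose a smooth function $\lambda\colon Q\to[0,1]$ that is 0 on this compact set and 1 outside $F^{-1}(Y)$. By Sard's theorem it has a regular value $c\in(0,1)$. Cut $Q$ into
$$P=\{\lambda\ge c\},\qquad Z=\{\lambda\le c\}.$$
Then $A\subset Z$, $F(Z)\subset Y$ and $F(P)\cap U=\emptyset$. So $h=F|_P$ is a map of the required pairs, and we have inclusions
$$(M,A)\xrightarrow{\ j\ }(Q,Z)\xleftarrow{\ e\ }(P,\partial P).$$
By singular excision and a collar, $e_*$ is an isomorphism. Define $\zeta$ by $e_*\zeta=j_*\eta$. Then
$$i_*h_*\zeta=F_*e_*\zeta=F_*j_*\eta=\theta.$$

It remains to see that $\zeta$ is small. Give $M$ and $P$ the metrics induced by one metric on $Q$. Let $E$ be a test on $(P,\partial P)$. Using its parallel frame, glue it to the trivial flat bundle of the same rank over $Z\times T$. This gives a test $\widehat E$ on $(Q,Z)$ of the same size. By (1),
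$$E(\zeta)=\widehat E(e_*\zeta)=\widehat E(j_*\eta)=(j^*\widehat E)(\eta).$$
Restriction to $M$ does not increase size. So any $\varepsilon$ that works for $\eta$ also works for $\zeta$. ∎

## 4. Proof of the theorem

Degree zero was settled in §2, so we assume $k>0$ whenever we use the lemma.

**Subgroups.** The empty manifold represents $0$. Given $\theta_1,\theta_2\in\mathscr H_k(X,Y)$, the lemma with $U=\emptyset$ provides representatives $(P_1,\zeta_1,h_1)$ and $(P_2,\zeta_2,h_2)$ of equal dimension. The class $(\zeta_1,-\zeta_2)$ on $P_1\sqcup P_2$ is small: take the smaller of the two $\varepsilon$'s. It represents $\theta_1-\theta_2$.

**Functoriality, homotopy and dimension.** Continuous maps preserve $\mathscr H$, because $g_*f_*\eta=(g\circ f)_*\eta$. Since $\partial$ is a natural homomorphism, $\mathscr H^\partial$ is also a subfunctor of $H$. Every subfunctor of $H$ inherits the homotopy axiom. Both functors vanish on a point in every degree, which is the dimension axiom in Listing's sense.

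**Excision.** The map $i_*$ is injective by singular excision and surjective by the lemma. This proves (b).

**Additivity.** Let $(X,Y)=\coprod_a(X_a,Y_a)$, so that $H_k(X,Y)=\bigoplus_aH_k(X_a,Y_a)$. The inclusion of each summand preserves $\mathscr H$. So does the projection onto it, by (b), since it is the composite
$$H_k(X,Y)\longrightarrow H_k(X,Y\cup U)\xrightarrow{\ i_*^{-1}\ }H_k(X_a,Y_a)$$
for the open and closed set $U=X\setminus X_a$. Hence $\mathscr H$ is additive. Since $\partial$ acts summand by summand, $\mathscr H^\partial$ is additive too. This completes (a).

**Connecting maps.** We have $\mathscr H^\partial_*(Y)=\mathscr H_*(Y)$. So, by definition, $\partial$ maps $\mathscr H^\partial_k(X,Y)$ into $\mathscr H^\partial_{k-1}(Y)$. The sequence for $\mathscr H^\partial$ is therefore a natural subcomplex of the singular long exact sequence. For $\mathscr H$ with zero connecting maps, the only composite to check is $\mathscr H_k(Y)\to\mathscr H_k(X)\to\mathscr H_k(X,Y)$, and it vanishes already in $H$. This proves (c).

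**Manifold pairs.** We use Whitney's approximation theorem [Hi, Chapter 2] in the following form. A continuous map between compact manifolds, possibly with boundary, that is smooth near a closed set is homotopic to a smooth map relative to that set.

A small class on a manifold pair $(N,B)$ lies in $\mathscr H_k(N,B)$ by way of the identity map. Conversely, by the lemma with $U=\emptyset$, each $\theta\in\mathscr H_k(N,B)$ equals $h_*\zeta$ with $h\colon(P,\partial P)\to(N,B)$ and $\zeta$ small.

After a homotopy of pairs, $h$ is smooth. To arrange this, smooth its restriction $\partial P\to B$, insert that homotopy in a collar so that $h$ is constant along the collar lines near $\partial P$, and then smooth rel $\partial P$.

Choose $L\ge1$ with $|dh|\le L$. Then $h\times\mathrm{id}_T$ is $L$-Lipschitz for every $T$, so $\|h^*E\|\le L^2\|E\|$ for every test $E$ on $(N,B)$. By (1), $E(\theta)=(h^*E)(\zeta)$. So if $\varepsilon$ works for $\zeta$, then $\varepsilon/L^2$ works for $\theta$. This proves (d). ∎

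## 5. Complement: quotients

The proof of the theorem is complete. Listing's introduction also announces a formula for quotients [L1, Proposition 19], which we recover here. Its first half now follows from (b), and no longer requires $M/A$ to be a manifold.

**Corollary.** *Let $(M,A)$ be a manifold pair with $A\neq\emptyset$. The quotient map $q$ induces an isomorphism $\mathscr H_k(M,A)\cong\mathscr H_k(M/A,*)$. If $M/A$ is a smooth manifold, then also $\mathscr H_k(M/A)\cong\mathscr H_k(M/A,*)$.*

*Proof.* Take $u$ as in the lemma, and an open set $W\supset A$ with $u(W)\subset A$. In singular homology $q_*$ is an isomorphism. Since $u\simeq\mathrm{id}$ rel $A$, its inverse is
$$H_k(M/A,*)\to H_k(M/A,W/A)\cong H_k(M\setminus A,W\setminus A)\xrightarrow{\ u_*\ }H_k(M,A).$$
This composite preserves $\mathscr H$ by (a) and (b), which proves the first claim.

For the second claim we condense Listing's argument. Let $N$ be a compact manifold, $x\in N$ and $k>0$, so that $H_k(N)\cong H_k(N,x)$. By (a) and (d), it suffices to show that $\eta\in H_k(N)$ is small if its image in $H_k(N,x)$ is small, say with constant $\varepsilon$.

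Choose a smooth map $s\colon N\to N$ that is homotopic to the identity and constant on an open neighbourhood $O$ of $x$. Choose $L\geq 1$ with $|ds|\le L$. Let $E$ be a test on $N$ with $\|E\|<\varepsilon/L^2$. Then $\|s^*E\|<\varepsilon$.

In a suitable unitary frame over $O\times T$, the connection of $s^*E$ is $d+\alpha$ with $\alpha$ pulled back from $T$. In particular, $\alpha=0$ if $k$ is even. Replace $\alpha$ by $\beta\alpha$, where $\beta\colon N\to[0,1]$ is smooth, vanishes near $x$, and equals 1 outside a compact subset of $O$. Since $d\alpha=\alpha\wedge\alpha=0$, the curvature over $O\times T$ becomes $d\beta\wedge\alpha$.

If $k$ is odd, lengthen the circle until this form has norm below $\varepsilon$. Doing so increases no curvature norm. In either parity we obtain a test on $(N,x)$ of size below $\varepsilon$ whose underlying bundle is $s^*E\cong E$. Hence $E(\eta)=0$. ∎

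## References

[CF] P. E. Conner and E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.

[G] M. Gromov, Positive curvature, macroscopic dimension, spectral gaps and higher signatures, in *Functional Analysis on the Eve of the 21st Century, Vol. II*, Progr. Math. 132, Birkhäuser, 1996, 1–213.

[Hi] M. W. Hirsch, *Differential Topology*, Graduate Texts in Mathematics 33, Springer, 1976.

[Hu] B. Hunger, Almost flat bundles and homological invariance of infinite K-area, arXiv:1607.07820.

[L1] M. Listing, Homology of finite K-area, arXiv:1007.3166; Math. Z. 275 (2013), 91–107. Statement numbers refer to the arXiv text.

[L2] M. Listing, *Scalar curvature and vector bundles*, Habilitation thesis, Freiburg, arXiv:1202.4325.

[L3] M. Listing, Relative K-area homology and applications, arXiv:1310.0755.
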